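\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zs}{\hat Z_{\sharp}}
\newcommand{\pr}{{\rm pr}}

\begin{document}

\title{On the classification of twisted endoscopic data for an arbitrary reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We classify the endoscopic data of a twisted space under an arbitrary connected reductive group $G$, over any local or global field. This was known for $s$-unitary data when $G$ is semi-simple and simply connected. We then determine which elliptic data are relevant over a $p$-adic field, and which families of local data come from a datum over a number field.
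\bigskip

{\bf Introduction}

Let $k$ be a local or global field, $G$ a connected reductive group over $k$ and $\tilde G$ a twisted space under $G$. The endoscopic data of $\tilde G$ are defined by conditions on a subgroup of the $L$-group, and one would like to list them. In the untwisted case, Lemaire and Waldspurger listed the elliptic data in \cite{LW}, Proposition 2, starting from a construction of Langlands \cite{L1}. Waldspurger treated the twisted case in \cite{W}, Theorem 12, in characteristic zero and under two hypotheses:

- the group $G$ is semi-simple and simply connected;

- the data are $s$-unitary.

\noindent We know of no more general classification. Without twisting, the first hypothesis costs nothing, because the data of $G$ correspond bijectively to those of $G_{SC}$. With twisting, the corresponding map is in general neither injective nor surjective, as the examples of \cite{W}, \S 15 show. Here we remove both hypotheses, and the restriction on the characteristic.

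Let $\theta$ be the automorphism of $\hat G$ defined by $\tilde G$. To $(\hat G,\theta)$ is attached an affine root system on a real vector space ${\bf A}$, with a basis $\Delta_a$. The Galois group $\Gamma_k$ and a finite abelian group $\Omega$ act on ${\bf A}$ and permute $\Delta_a$. We have $\Delta_a=\sqcup_{J\in{\cal J}}\Delta_{a,J}$, where ${\cal J}$ is the set of orbits of simple factors of $\hat G$ under $\theta$ and $\Gamma_k$. We need two objects which do not appear in \cite{W}. The first is the complex alcove ${\cal C}$, the set of $x\in{\bf A}\otimes\C$ at which every $\alpha\in\Delta_a$ is non-negative for the lexicographic order of $\C$. The second is the centre $\Zs$ of the dual group of $G_\sharp=G/Z(G)^\theta$. It comes with two homomorphisms
$$\Omega\stackrel{\rho}{\longleftarrow}\Zs\stackrel{\partial}{\longrightarrow}Z(\hat G).$$
A cocycle $c:W_k\to\Zs$ twists, through $\rho$, the Galois actions on ${\cal C}$ and $\Delta_a$. Let ${\cal C}^c$ be the set of fixed points. Our main result, proved in sections \ref{classification} and \ref{elliptic}, is as follows.

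\smallskip
{\it The equivalence classes of endoscopic data of $(G,\tilde G,{\bf a})$ are in natural bijection with
$$\bigsqcup_{c}\ {\cal C}^c/\Zs^{\Gamma_k},$$
where $c$ runs over representatives of the classes in $H^1(W_k,\Zs)$ that $\partial$ sends to ${\bf a}$. The real points of ${\cal C}^c$ form a product of simplices, and the elliptic data correspond to its vertices, that is, to the choices of one Galois orbit in each $\Delta_{a,J}$.}
\smallskip

The endoscopic group and the automorphism group of a datum can be read from its parameter. If $G$ is semi-simple and simply connected then $\Zs=\Omega$, and the real points give back the theorem of \cite{W}. The classification yields a criterion for the existence of data and a mass formula (section \ref{elliptic}). We also use it to answer two further questions.

Only the relevant data take part in endoscopic transfer. Let $k$ be $p$-adic. We prove in section \ref{relevance} that {\it the relevance of an elliptic datum depends only on the class of $\rho\circ c$, and not on the vertex}. It amounts to the vanishing of one explicit cup product for each $J\in{\cal J}$. This criterion is limited to elliptic data over $p$-adic fields; its analogue over ${\mathbb R}$ is false.

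Let $k$ be a number field. The local-global theorems of \cite{LW} and \cite{W} concern the injectivity of localisation. In section \ref{global} we determine its image, for every $G$: {\it a family of local data with the same semi-simple class comes from a global datum if and only if an associated character of an adelic torus is automorphic.}

Several ingredients are due to others. The use of an alcove to describe twisted conjugacy classes and their centralisers is classical, see \cite{Kac}, \cite{Re}, \cite{DM} and, without twisting, \cite{Li}. Its application to twisted endoscopic data is the idea of \cite{W}. The group $G_\sharp$, and the class in $H^1(W_k,\Zs)$ attached to a datum, come from \cite{MW} I.2.7, where they describe the behaviour of transfer factors under $G_\sharp(k)$. This class is used in \cite{LMW} for the unramified elliptic data whose group is a torus. Our point is that the cocycle and the point of ${\cal C}$ together form a complete invariant, subject only to the fixed point condition. For relevance, the closest earlier result is the description in \cite{MW} I.1.14 of the elliptic elements of an endoscopic space which correspond to elements of $\tilde G(k)$.

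\section{Notation}\label{notation}

Unless otherwise stated, $k$ is a local or global field of any characteristic. We write $\Gamma_k$ for the Galois group of a separable closure $\bar k$ and $W_k$ for the Weil group. Cocycles are continuous. If $k$ is global, we fix for each place $v$ a decomposition group $\Gamma_{k_v}\subset\Gamma_k$ and a compatible map $W_{k_v}\to W_k$, and $ker^1$ denotes the group of locally trivial classes in $H^1$.

For an algebraic group $H$, $H^0$ is the identity component and $Z(H)$ the centre. If $H$ is connected reductive, $H_{AD}$ is its adjoint group, $H_{SC}$ the simply connected cover of $H_{AD}$, and $\pi:H_{SC}\to H$ the natural map. A maximal torus $T$ gives tori $T_{ad}$ and $T_{sc}$. For an automorphism $\theta$ of an abelian group we put $(1-\theta)(t)=t\theta(t)^{-1}$. The linear part of an affine map $f$ is written $\vec f$.

We shall use the following theorem of Rajan (\cite{Ra}, Theorem 2; see also \cite{Kar}), stated in terms of extensions by means of \cite{Mo}:

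(1) let $\hat Y$ be a complex torus on which $\Gamma_k$ acts algebraically through a finite Galois group; every locally compact second countable extension of $W_k$ by $\hat Y$ inducing this action is split by a continuous homomorphism.

\section{Endoscopic data}\label{data}

The dual group $\hat G$ carries a Galois action $\sigma\mapsto\sigma_G$ and an automorphism $\theta$ determined by $\tilde G$. They commute and preserve a pinning, whose Borel pair we denote by $(\hat B,\hat T)$. As in \cite{MW} and \cite{W}, $\theta$ has finite order. Put ${}^LG=\hat G\rtimes W_k$, $\hat Z=Z(\hat G)$ and $\hat Z_{sc}=Z(\hat G_{SC})$.

By a {\it datum} we mean what \cite{W} calls a pre-datum. It is a pair ${\bf G}'=({\cal G}',\tilde s)$, where $\tilde s\in\hat G\theta$ is semi-simple and ${\cal G}'$ is a subgroup of ${}^LG$, such that

- ${\cal G}'\cap\hat G$ is the group $\hat G'=Z_{\hat G}(\tilde s)^0$, and ${\cal G}'\to W_k$ is split by a continuous homomorphism;

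- there is a map $a:W_k\to\hat Z$ with $\tilde s(g,w)=(a(w)g,w)\tilde s$ for all $(g,w)\in{\cal G}'$.

The map $a$ is a cocycle. Let ${\bf a}$ be its class, taken modulo $ker^1(W_k,\hat Z)$ if $k$ is global. The group ${\cal G}'$ defines an $L$-action $\sigma\mapsto\sigma_{G'}$ on $\hat G'$, hence a quasi-split group $G'$ over $k$. The triples $(G',{\cal G}',\tilde s)$ with a given class ${\bf a}$ are exactly the endoscopic data of $(G,\tilde G,{\bf a})$, cf. \cite{W}, \S 3.

A datum is elliptic if $Z(\hat G')^{\Gamma_k,0}=\hat Z^{\theta,\Gamma_k,0}$. An equivalence from ${\bf G}'_1$ to ${\bf G}'_2$ is an element $g\in\hat G$ with $g\tilde s_1g^{-1}\in\hat Z\tilde s_2$ and $g{\cal G}'_1g^{-1}={\cal G}'_2$. The self-equivalences of ${\bf G}'$ form a group $Aut({\bf G}')$ containing $\hat G'$.

\section{The complex alcove}\label{alcove}

Put $P=X_*(\hat T_{ad})$, $Q=X_*(\hat T_{sc})$, ${\mathfrak t}=P\otimes\C$, ${\bf A}=(P\otimes{\mathbb R})^\theta$ and ${\bf A}_\C={\mathfrak t}^\theta$. The map ${\bf e}:{\mathfrak t}\to\hat T_{sc}$, ${\bf e}(y)=\exp(2\pi iy)$, has kernel $Q$ and identifies $P/Q$ with $\hat Z_{sc}$. Let $\pr:{\mathfrak t}\to{\bf A}_\C$ be the projection with kernel $(1-\theta){\mathfrak t}$, and put $R=\pr(P)$, $R_{sc}=\pr(Q)$. Since $\theta$ permutes a basis of $P$, the kernel of $\pr$ on $P$ is $(1-\theta)P$. Let $W$ be the Weyl group of $\hat T$, and put
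$$W^{aff}=R\rtimes W^\theta,\qquad W^{aff}_{sc}=R_{sc}\rtimes W^\theta .$$

Let $\Sigma_{res}$ be the set of restrictions to $\hat T^{\theta,0}$ of the roots of $\hat G$. We also view them as linear forms on ${\bf A}_\C$. For $\beta\in\Sigma_{res}$, let $e(\beta)$ be the number of roots restricting to $\beta$. The affine roots are the functions $\beta+\lambda$, where $e(\beta)\lambda\in\Z$ if $\beta$ is indivisible and $e(\beta)\lambda\in\frac12+\Z$ if $\beta$ is divisible.

We recall their standard properties (\cite{Kac}, chapter 8; \cite{Re}, \S 3; \cite{W}, \S\S 6 and 8). They form an affine root system, stable under $W^{aff}$, with Weyl group $W^{aff}_{sc}$. Its irreducible components are indexed by the $\theta$-orbits $j$ of simple factors of $\hat G_{AD}$. Let $e_j$ be the order of $\theta$ on the product of the factors in $j$. The component $j$ has a basis $\Delta_{a,j}$ made of the restrictions of the simple roots of these factors and of one more affine root, with constant term $1/e_j$. There are unique positive integers $m_\alpha$ such that
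$$(1)\qquad \sum_{\alpha\in\Delta_{a,j}}m_\alpha\alpha=1/e_j\quad\text{for every }j.$$
Put $\Delta_a=\sqcup_j\Delta_{a,j}$. The map $x\mapsto(\alpha(x))_{\alpha\in\Delta_a}$ identifies ${\bf A}_\C$ with the set of solutions of (1) in $\C^{\Delta_a}$.

Let $\Omega$ be the stabiliser of $\Delta_a$ in $W^{aff}$. Then $W^{aff}=W^{aff}_{sc}\rtimes\Omega$, and $\omega\mapsto\omega(0)$ gives isomorphisms
$$\Omega\simeq R/R_{sc}\simeq\hat Z_{sc}/(1-\theta)(\hat Z_{sc}).$$
We write $\omega_u$ for the image in $\Omega$ of $u\in\hat Z_{sc}$. The group $\Gamma_k$ acts linearly on ${\bf A}$, preserves $\Delta_a$ and respects these isomorphisms. Let ${\cal J}$ be the set of $\Gamma_k$-orbits of indices $j$. For $J\in{\cal J}$, put $\Delta_{a,J}=\sqcup_{j\in J}\Delta_{a,j}$ and $e_J=e_j$ for any $j\in J$. We write $y=\sum_Jy_J$ for the corresponding decomposition of $y\in{\mathfrak t}$.

For $z\in\C$, write $z\succeq0$ if ${\rm Re}\,z>0$, or if ${\rm Re}\,z=0$ and ${\rm Im}\,z\geq0$. Define
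$${\cal C}=\{x\in{\bf A}_\C;\ \alpha(x)\succeq0\text{ for all }\alpha\in\Delta_a\}.$$
This set is stable under $\Omega$ and $\Gamma_k$. For $x\in{\cal C}$, let $S(x)$ be the set of $\alpha\in\Delta_a$ vanishing at $x$. By (1), it contains no $\Delta_{a,j}$. Put $\tilde s_x={\bf e}(x)\theta\in\hat G_{SC}\theta$. We use the same symbol for its image in $\hat G\theta$, and put $\hat G_x=Z_{\hat G}(\tilde s_x)^0$.

\begin{lem}
(i) Every semi-simple element of $\hat G_{SC}\theta$ is conjugate under $\hat G_{SC}$ to $\tilde s_x$ for a unique $x\in{\cal C}$.

(ii) Let $x\in{\cal C}$ and $u\in\hat Z_{sc}$. There is $h\in\hat G_{SC}$, normalising $\hat T_{sc}$ and representing $\vec\omega_u$, such that $h\tilde s_xh^{-1}=u^{-1}\tilde s_{\omega_ux}$.

(iii) For $x\in{\cal C}$, we have $\hat G_x=\hat Z^{\theta,0}\pi(Z_{\hat G_{SC}}(\tilde s_x))$. The torus $\hat T^{\theta,0}$ is maximal in $\hat G_x$, and the $\vec\alpha$, $\alpha\in S(x)$, form a basis of its root system.
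\end{lem}

Proof. By \cite{KS}, Lemma 3.2.A, the semi-simple classes in $\hat G_{SC}\theta$ correspond to the $W^\theta$-orbits in $\hat T_{sc}/(1-\theta)(\hat T_{sc})={\bf A}_\C/R_{sc}$, that is, to the $W^{aff}_{sc}$-orbits in ${\bf A}_\C$. An element $v$ of this group sends $x'+ix''$ to $v(x')+i\vec v(x'')$. In a given orbit, exactly one real part $x'$ lies in the closed real alcove. Its stabiliser is the finite reflection group with simple roots $S(x')$. So exactly one of the corresponding imaginary parts satisfies $\vec\alpha(x'')\geq0$ for all $\alpha\in S(x')$. This proves (i).

For (ii), write $u={\bf e}(y)$. Changing $y\in P$ by an element of $Q$, we may assume $\pr(y)=\omega_u(0)$. Choose $y'\in{\mathfrak t}$ with $(1-\theta)y'=\pr(y)-y$, and a representative $n\in\hat G_{SC}^\theta$ of $\vec\omega_u$. For $h={\bf e}(y')n$ we get
$$h\tilde s_xh^{-1}={\bf e}(\pr(y)-y+\vec\omega_ux)\theta=u^{-1}\tilde s_{\omega_ux}.$$

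The centraliser of $\tilde s_x$ in $\hat G_{SC}$ is connected (\cite{St}, Theorem 8.2). Thus the two groups in the equality of (iii) are connected, and they have the same Lie algebra. By \cite{KS} 1.1 and 1.3, $\hat T^{\theta,0}$ is a maximal torus of $\hat G_x$, and $\beta\in\Sigma_{res}$ is a root of $\hat G_x$ exactly when $\beta({\bf e}(x))^{e(\beta)}$ equals $1$ for $\beta$ indivisible, or $-1$ for $\beta$ divisible. These are the linear parts of the affine roots vanishing at $x$. Up to sign, an affine root is $\sum_{\alpha\in\Delta_a} n_\alpha\alpha$ with integers $n_\alpha\geq0$. As every $\alpha(x)\succeq0$, it vanishes at $x$ if and only if it is supported in $S(x)$. Finally the $\vec\alpha$, $\alpha\in S(x)$, are linearly independent since $S(x)$ contains no $\Delta_{a,j}$. $\square$

\section{The group $\Zs$}\label{group}

Define the diagonalisable group with Galois action
$$\Zs=\bigl(\hat Z/\hat Z^{\theta,0}\times\hat Z_{sc}\bigr)\big/\{(\pi(t),(1-\theta)(t));\ t\in\hat Z_{sc}\},$$
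and write $[z,u]$ for the class of $(z,u)$. The formulas
$$\rho([z,u])=\omega_u,\qquad \partial([z,u])=\theta(z)z^{-1}\pi(u)$$
define equivariant homomorphisms $\rho:\Zs\to\Omega$ and $\partial:\Zs\to\hat Z$. We let $\Zs$ act on ${\cal C}$ through $\rho$.

The kernel of $\rho$ consists of the elements $[z,1]$. Such an element is trivial if and only if $z\in\hat Z^{\theta,0}\pi(\hat Z_{sc}^\theta)$. This last group is $\hat Z\cap\hat T^{\theta,0}$, because $\hat T^\theta_{sc}$ is connected. Putting ${\mathfrak Z}=\hat Z/(\hat Z\cap\hat T^{\theta,0})$, we obtain an exact sequence
$$(1)\qquad 1\to{\mathfrak Z}\to\Zs\stackrel{\rho}{\to}\Omega\to1.$$

Put $G_\sharp=G/Z(G)^\theta$, the centre and its fixed points being taken as group schemes. As in \cite{MW} I.2.7, we have

(2) $\Zs\simeq Z(\hat G_\sharp)$, and $\partial$ is dual to $G\to G_\sharp$.

Indeed, let $T$ be the torus dual to $\hat T$. The map $t\mapsto(\theta(t)t^{-1},t_{ad})$ embeds $T_\sharp=T/Z(G)^\theta$ in $T\times T_{ad}$. So $X_*(T_\sharp)$ is the group of $(\lambda,\mu)\in X_*(T)\times X_*(T_{ad})$ such that $\lambda$ is trivial on $\hat Z^{\theta,0}$ and $\lambda_{ad}+(1-\theta)\mu=0$. Restriction to $\hat Z\times\hat Z_{sc}$ maps this group to $X^*(\Zs)$. The map is onto, since a lift $\lambda$ can be corrected by an element of $X_*(T_{sc})$. Its kernel is the set of $((\theta-1)\mu,\mu)$ with $\mu\in X_*(T_{sc})$, which is the coroot lattice of $G_\sharp$. This gives the isomorphism, and the assertion on $\partial$ is read from the formulas.

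\section{Transporters}\label{transporters}

For $x,x'\in{\cal C}$, let $Tr(x,x')$ be the set of $g\in\hat G$ such that $g\tilde s_xg^{-1}\in\hat Z\tilde s_{x'}$. Write such an element as $g=z\pi(h)$, with $z\in\hat Z$ and $h\in\hat G_{SC}$. There is a unique $u\in\hat Z_{sc}$ such that
$$h\tilde s_xh^{-1}=u^{-1}\tilde s_{x'}\quad\text{in }\hat G_{SC}\theta.$$
Replacing $(z,h)$ by $(z\pi(t),t^{-1}h)$, with $t\in\hat Z_{sc}$, multiplies $u$ by $(1-\theta)(t)$. Therefore
$$\kappa_{x,x'}(g)=[z,u]\in\Zs$$
is well defined.

\begin{prop}
(i) We have $\kappa_{x,x''}(g'g)=\kappa_{x',x''}(g')\kappa_{x,x'}(g)$ whenever the right side is defined, and $\kappa_{\sigma_Gx,\sigma_Gx'}(\sigma_G(g))=\sigma_G(\kappa_{x,x'}(g))$ for $\sigma\in\Gamma_k$.

(ii) For $g\in Tr(x,x')$, we have $\tilde s_{x'}g=\partial(\kappa_{x,x'}(g))\,g\tilde s_x$.

(iii) The image of $\kappa_{x,x'}$ is the set of $\zeta\in\Zs$ such that $\zeta x=x'$. Each such $\zeta$ has a preimage which normalises $\hat T$ and represents the linear part of $\rho(\zeta)$.

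(iv) The map $\kappa_{x,x'}$ is continuous, and its non-empty fibres are the cosets $\hat G_{x'}g$.
\end{prop}

Proof. Assertion (i) holds because $z$ and $u$ are central and $\sigma_G(\tilde s_x)=\tilde s_{\sigma_Gx}$. Assertion (ii) is the equality $g\tilde s_xg^{-1}=z\theta(z)^{-1}\pi(u)^{-1}\tilde s_{x'}$.

With the notation above, $u\tilde s_x$ is conjugate to $\tilde s_{x'}$. By Lemma \ref{alcove}(ii) it is also conjugate to $\tilde s_{\omega_ux}$, so $x'=\omega_ux$ by Lemma \ref{alcove}(i). Conversely, if $[z,u]x=x'$, take $h$ as in Lemma \ref{alcove}(ii). Then $z\pi(h)$ is the preimage required in (iii).

An element of $Tr(x,x)$ is in the kernel of $\kappa_{x,x}$ if and only if it has a decomposition with $z\in\hat Z^{\theta,0}$ and $u=1$. By Lemma \ref{alcove}(iii), this kernel is $\hat G_x$. By \ref{group}(1), the closed subgroup $\hat Z\hat G_x$ has finite index in $Tr(x,x)$. On it, $\kappa_{x,x}$ is the projection onto $\hat Z\hat G_x/\hat G_x={\mathfrak Z}$, so $\kappa_{x,x}$ is a homomorphism of algebraic groups. Now (iv) follows from (i). $\square$

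\section{The classification of endoscopic data}\label{classification}

Let $c:W_k\to\Zs$ be a cocycle. The cocycle $\omega_\star=\rho\circ c$ takes values in a finite group, so it comes from a cocycle of $\Gamma_k$. We obtain an action $\sigma\mapsto\sigma_\star=\omega_\star(\sigma)\sigma_G$ of $\Gamma_k$ on ${\cal C}$ and on $\Delta_a$. Let ${\cal C}^c$ be its set of fixed points in ${\cal C}$.

Let $\underline{Endo}$ be the set of pairs $(c,x)$ with $x\in{\cal C}^c$. An equivalence from $(c_1,x_1)$ to $(c_2,x_2)$ is an element $\zeta\in\Zs$ such that
$$\zeta x_1=x_2,\qquad c_2(w)=\zeta c_1(w)w_G(\zeta)^{-1}\quad\text{for all }w\in W_k.$$
Let $Endo$ be the set of equivalence classes. It is the disjoint union of the sets ${\cal C}^c/\Zs^{\Gamma_k}$, for $c$ in a set of representatives of $H^1(W_k,\Zs)$. For $(c,x)\in\underline{Endo}$, put
$${\cal G}'_{c,x}=\{(g,w)\in{}^LG;\ g\in Tr(w_Gx,x),\ \kappa_{w_Gx,x}(g)=c(w)\}$$
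and ${\bf G}'_{c,x}=({\cal G}'_{c,x},\tilde s_x)$.

\begin{thm}
(i) The pair ${\bf G}'_{c,x}$ is a datum, with cocycle $a=\partial\circ c$. The group $\hat G'$ has maximal torus $\hat T^{\theta,0}$ and simple roots $\vec\alpha$, $\alpha\in S(x)$. Its $L$-action on this torus is $\sigma_{G'}=\vec\omega_\star(\sigma)\sigma_G$.

(ii) The map $(c,x)\mapsto{\bf G}'_{c,x}$ induces a bijection from $Endo$ onto the set of equivalence classes of all data.

(iii) The map $\kappa_{x,x}$ identifies $Aut({\bf G}'_{c,x})/\hat G'$ with the stabiliser of $x$ in $\Zs^{\Gamma_k}$.
\end{thm}

Proof. We use Proposition \ref{transporters} throughout. Let ${\cal N}_x$ be the set of $(g,w)\in{}^LG$ with $g\in Tr(w_Gx,x)$. It is the closed subgroup of elements commuting with $\tilde s_x$ modulo $\hat Z$. The map
$$(1)\qquad {\cal N}_x\to\Zs\rtimes W_k,\qquad (g,w)\mapsto(\kappa_{w_Gx,x}(g),w),$$
is a continuous homomorphism. Its kernel is $\hat G_x$ and its image is the stabiliser of $x$. The set ${\cal G}'_{c,x}$ is the inverse image of the graph of $c$, and this graph is a closed subgroup of that stabiliser. Hence ${\cal G}'_{c,x}$ is a closed subgroup of ${}^LG$ which maps onto $W_k$ with kernel $\hat G_x$. For $(g,w)$ in it, we have $\tilde s_xg=\partial(c(w))g\tilde s_{w_Gx}$, that is,
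$$\tilde s_x(g,w)=(\partial(c(w))g,w)\tilde s_x.$$

For each $w$ there is $(g,w)\in{\cal G}'_{c,x}$ acting on $\hat T^{\theta,0}$ by $\vec\omega_\star(w)w_G$. As $w_\star$ fixes $x$ and preserves $\Delta_a$, it preserves $S(x)$. So $(g,w)$ preserves the Borel pair of $\hat G_x$ given by Lemma \ref{alcove}(iii). This computes the $L$-action. The stabiliser of this pair in ${\cal G}'_{c,x}$ is an extension of $W_k$ by the torus $\hat T^{\theta,0}$, which is split by \ref{notation}(1). This proves (i).

Let $({\cal G}',\tilde s)$ be any datum. Conjugating it and multiplying $\tilde s$ by a central element, we may assume that $\tilde s=\tilde s_x$ with $x\in{\cal C}$, by Lemma \ref{alcove}(i). Then ${\cal G}'\subset{\cal N}_x$. Since ${\cal G}'$ maps onto $W_k$ with kernel $\hat G_x$, it is the inverse image under (1) of the graph of a map $c:W_k\to\Zs$. This map is continuous because ${\cal G}'$ has a continuous section. Its graph is a subgroup fixing $x$. Thus $(c,x)\in\underline{Endo}$ and ${\cal G}'={\cal G}'_{c,x}$.

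An equivalence from ${\bf G}'_{c_1,x_1}$ to ${\bf G}'_{c_2,x_2}$ lies in $Tr(x_1,x_2)$. Let $g$ be any element of that set, and put $\zeta=\kappa_{x_1,x_2}(g)$. For $(g_1,w)\in{\cal G}'_{c_1,x_1}$ we have $g(g_1,w)g^{-1}=(gg_1w_G(g)^{-1},w)$ and
$$\kappa_{w_Gx_2,x_2}(gg_1w_G(g)^{-1})=\zeta c_1(w)w_G(\zeta)^{-1}.$$
So $g$ is an equivalence of data if and only if $\zeta$ is an equivalence from $(c_1,x_1)$ to $(c_2,x_2)$. Knowing the image and the fibres of $\kappa_{x_1,x_2}$, we obtain (ii) and (iii). $\square$

\section{Elliptic data}\label{elliptic}

Fix a cocycle $c$, and let $\Gamma_k$ act on $\Delta_a$ by $\sigma\mapsto\sigma_\star$. This action preserves each $\Delta_{a,J}$ and the integers $m_\alpha$. An orbit $O\subset\Delta_{a,J}$ meets every $\Delta_{a,j}$ with $j\in J$, and the positive integer
$$m(O)=\sum_{\alpha\in O\cap\Delta_{a,j}}m_\alpha$$
does not depend on $j$. By \ref{alcove}(1), ${\cal C}^c$ is the set of families of complex numbers $x_O\succeq0$, indexed by the orbits, such that
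$$(1)\qquad\sum_{O\subset\Delta_{a,J}}m(O)x_O=1/e_J\quad\text{for all }J\in{\cal J}.$$
Here $x_O=\alpha(x)$ for any $\alpha\in O$. The real points of ${\cal C}^c$ thus form a product of simplices. A vertex is given by the choice of one orbit $O_J$ in each $\Delta_{a,J}$: one has $x_{O_J}=1/(e_Jm(O_J))$, and the other coordinates vanish.

\begin{thm}
The datum ${\bf G}'_{c,x}$ is elliptic if and only if $x$ is one of these vertices.
\end{thm}

Proof. By Theorem \ref{classification}(i), the Lie algebra of $Z(\hat G')^{\Gamma_k}$ is the direct sum of that of $\hat Z^{\theta,\Gamma_k}$ and of the space of $y\in{\bf A}_\C$ which are fixed by all $\sigma_{G'}$ and killed by all $\vec\alpha$, $\alpha\in S(x)$. In the coordinates $\vec\alpha(y)$, this is the space of families $(y_O)$ supported outside $S(x)$ and satisfying the homogeneous form of (1). It is zero if and only if each of the non-empty sets $\Delta_{a,J}-S(x)$ is a single orbit. $\square$

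Let $n_J({\bf c})$ be the number of orbits in $\Delta_{a,J}$. It depends only on the class ${\bf c}\in H^1(W_k,\Zs)$ of $c$.

\begin{cor}
(i) The triple $(G,\tilde G,{\bf a})$ has an endoscopic datum if and only if ${\bf a}$ is in the image of $H^1(W_k,\Zs)$. It then has an elliptic one.

(ii) Summing over the classes of elliptic data with a given class ${\bf c}$, we have
$$\sum_{{\bf G}'}\frac1{|\pi_0(Aut({\bf G}'))|}=\frac{\prod_{J\in{\cal J}}n_J({\bf c})}{|\pi_0(\Zs^{\Gamma_k})|}.$$
\end{cor}

Proof. Every ${\cal C}^c$ has a vertex, which gives (i). The classes in (ii) are the orbits of $\pi_0(\Zs^{\Gamma_k})$ on the $\prod_Jn_J({\bf c})$ vertices. By Theorem \ref{classification}(iii), the stabilisers are the groups $\pi_0(Aut({\bf G}'))$. $\square$

{\bf Remarks.} (a) Let $k$ be $p$-adic. For a connected reductive group $H$, $H^1(W_k,Z(\hat H))$ is the group of characters of $H(k)/\pi(H_{SC}(k))$, cf. \cite{LL}. By \ref{group}(2), the condition in (i) then says that the character of $G(k)$ attached to ${\bf a}$ is trivial on $Z(G)^\theta(k)$. The classes ${\bf c}$ above ${\bf a}$ are its extensions to $G_\sharp(k)$.

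(b) Let $k$ be a number field. The integer $n_J({\bf c})$ is the mean number of fixed points of $\sigma_\star$ in $\Delta_{a,J}$. By Chebotarev's theorem, it depends only on ${\bf c}$ modulo $ker^1(W_k,\Zs)$. Summing (ii) over such a coset gives $\prod_Jn_J({\bf c})/\tau(G_\sharp)$, where $\tau(G_\sharp)=|\pi_0(\Zs^{\Gamma_k})|/|ker^1(W_k,\Zs)|$ is the Tamagawa number (\cite{K1}, \cite{K3}).

\section{A lemma on elliptic elements}\label{ellipticelements}

In this section and the next, $k$ is a finite extension of $\Q_p$.

\begin{lem}
Let $H$ be an adjoint semi-simple group over $k$, and put $H^+=\pi(H_{SC}(k))$. Every coset of $H^+$ in $H(k)$ contains a regular semi-simple element whose connected centraliser is anisotropic.
\end{lem}

Proof. The subgroup $H^+$ is open and normal, and $F=H(k)/H^+$ is finite and abelian. Consider Kottwitz's Euler--Poincar\'e function
$$f=\sum_\phi(-1)^{\dim\phi}\,{\rm vol}(H(k)_\phi)^{-1}\,{\rm sgn}_\phi .$$
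Here $\phi$ runs over the facets of the building modulo $H(k)$, and ${\rm sgn}_\phi$ is the orientation character of the stabiliser $H(k)_\phi$, extended by zero. The orbital integrals of $f$ vanish at the non-elliptic regular semi-simple elements (\cite{K3}, Theorem 2).

An element of $H^+$ which stabilises a facet fixes it pointwise, and the quotient of the building by $H^+$ is a closed chamber, on which $F$ acts. For a character $\chi$ of $F$, the integral $\int f\chi$ is therefore the alternating sum of the multiplicities of $\chi^{-1}$ in the oriented chain groups of this chamber. The chamber being contractible, the integral is $1$ if $\chi=1$ and $0$ otherwise. So the integral of $f$ over each coset of $H^+$ is $1/|F|$. A coset is stable under conjugation. By the Weyl integration formula, it contains a regular semi-simple element at which the orbital integral of $f$ is non-zero. $\square$

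\section{Relevant elliptic data}\label{relevance}

Assume $\tilde G(k)\neq\emptyset$. We recall the definitions of \cite{MW} I.1.2--I.1.8. The elements of $\tilde G$ which preserve a given pinning of $G$, taken modulo conjugation by $Z(G)$, form a torsor ${\cal Z}(\tilde G)$ under ${\cal Z}(G)=Z(G)/(1-\theta)(Z(G))$. It is canonically independent of the pinning, hence defined over $k$. Let $T$ be the torus dual to $\hat T$, and put
$$T'=T/(1-\theta)(T),\qquad\tilde T'=T'\times_{{\cal Z}(G)}{\cal Z}(\tilde G).$$
The group $W^\theta\rtimes\Gamma_k$ acts on $\tilde T'(\bar k)$. The geometric semi-simple classes in $\tilde G$ are parametrised, equivariantly for $\Gamma_k$, by $\tilde T'/W^\theta$. The strongly regular classes are given by the points with trivial stabiliser in $W^\theta$, and their centralisers are isomorphic to $T^\theta$.

Let ${\bf G}'={\bf G}'_{c,x}$, and let $W'\subset W^\theta$ be the Weyl group of $\hat G'$. The endoscopic space is $\tilde G'=G'\times_{{\cal Z}(G)}{\cal Z}(\tilde G)$. Its semi-simple classes are parametrised by $\tilde T'/W'$, with the Galois action $\sigma_{G'}=\vec\omega_\star(\sigma)\sigma_G$. The datum is {\it relevant} if there are a semi-simple $\delta\in\tilde G'(k)$ and a strongly regular $\gamma\in\tilde G(k)$ with the same image in $\tilde T'/W^\theta$.

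Let $\gamma\in\tilde G(k)$. The $k$-automorphism $ad_\gamma$ of $G_{SC}$ defines a twisted space $G_{SC}\gamma$ under $G_{SC}$, with rational base point $\gamma$, which maps to $\tilde G$. Let
$$\nu(\gamma)\in H^1(k,{\cal Z}(G_{SC}))$$
be the class of the torsor ${\cal Z}(G_{SC}\gamma)$. We have $X^*(T_{sc})=P$, so the finite group ${\cal Z}(G_{SC})$ has character group $(P/Q)^\theta$. For $J\in{\cal J}$, the map $y\mapsto(1+\theta+\dots+\theta^{e_J-1})y_J$ induces an equivariant homomorphism
$$N_J:\Omega=P/(Q+(1-\theta)P)\to(P/Q)^\theta.$$
We can thus form the cup product $\nu(\gamma)\cup N_J(\omega_\star)\in H^2(k,{\mathbb G}_m)=\Q/\Z$.

\begin{thm}
An elliptic datum ${\bf G}'_{c,x}$ is relevant if and only if there is $\gamma\in\tilde G(k)$ such that
$$\nu(\gamma)\cup N_J(\omega_\star)=0\quad\text{for all }J\in{\cal J}.$$
In particular, its relevance depends only on the class of $\omega_\star$ in $H^1(\Gamma_k,\Omega)$.
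\end{thm}

Proof. Given $\gamma\in\tilde G(k)$, put $\tilde G_1=G_{SC}\gamma$, and give an index $1$ to the objects attached to this space. Thus $T_1=T_{sc}$ and $X^*(T'_1)=P^\theta$. For $G_{SC}$ the group $\Zs$ is $\Omega$, so $(\omega_\star,x)$ defines an elliptic datum ${\bf G}'_1$, with the same $W'$ and the same $\sigma_{G'}$ as ${\bf G}'$. The natural map $\tilde T'_1\to\tilde T'$ is equivariant for $W^\theta\rtimes\Gamma_k$. It extends to a $k$-morphism $\tilde G'_1\to\tilde G'$, by means of the homomorphism $G'_1\to G'$ dual to $\hat G'\to\hat G'/(\hat G'\cap\hat Z)$.

Consider a Galois action $\sigma\mapsto\sigma_Y$ on $\tilde T'_1$ with $\sigma_Y\in W'\sigma_{G'}$. It makes $T'_1$ a $k$-torus $Y$, and $\tilde T'_1$ a $Y$-torsor, whose class $\nu_Y$ is the image of $\nu(\gamma)$ in $H^1(k,Y)$. We claim that

(1) the cocycle $\lambda_J(\sigma)=e_J(x_J-\sigma_Yx_J)$ takes values in $X^*(Y)=P^\theta$, and $\nu_Y\cup\lambda_J=\nu(\gamma)\cup N_J(\omega_\star)$.

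Indeed, $\sigma_Y$ acts on ${\bf A}$ as the linear part of $v\sigma_\star$, where $v\in W^{aff}_{sc}$ is a product of reflections in elements of $S(x)$. Since $v\sigma_\star$ fixes $x$, we have $x-\sigma_Yx=v\omega_\star(\sigma)(0)$. This equals $\pr(y)$ for some $y\in P$ with class $\omega_\star(\sigma)$ in $\Omega$. Hence $\lambda_J(\sigma)=(1+\dots+\theta^{e_J-1})y_J$. This element of $P^\theta$ restricts to $N_J(\omega_\star(\sigma))$ on ${\cal Z}(G_{SC})$, and (1) follows from the functoriality of cup products.

Suppose ${\bf G}'$ is relevant, and take $(\delta,\gamma)$ as in the definition. Let $t\in\tilde T'$ represent the class of $\delta$. As $t$ has trivial stabiliser in $W^\theta$, a unique element $\sigma_Y\in W^\theta\sigma_G$ fixes $t$, and $\sigma\mapsto\sigma_Y$ is an action. As $\delta$ is rational, $\sigma_Y\in W'\sigma_{G'}$. The class of $\gamma$ in $\tilde G_1$ has a representative $t_1\in\tilde T'_1$ above $t$. Since $\gamma$ is rational, some element of $W^\theta\sigma_G$ fixes $t_1$. It then fixes $t$, so it is $\sigma_Y$. Thus $\nu_Y=0$, and the cup products vanish by (1).

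Conversely, let $\gamma\in\tilde G(k)$ be such that the cup products vanish. Let $(O_J)$ be the orbits defining the vertex $x$, and let $\tau_J$ be the image of ${\bf e}(e_Jx_J)$ in $\hat T^\theta_{ad}$. We claim that

(2) the $\tau_J$ generate $Z(\hat G'_1)^{\Gamma_k}$.

An element $\tau\in\hat T^\theta_{ad}$ is determined by the numbers $\vec\alpha(\tau)$, $\alpha\in\Delta_a$. It lies in $Z(\hat G'_1)^{\Gamma_k}$ if and only if these numbers equal $1$ on $S(x)$ and take a constant value $\xi_J$ on each $O_J$. The linear part of \ref{alcove}(1) then gives $\xi_J^{m(O_J)}=1$. For $\alpha\in\Delta_{a,J}$, the constant term of $e_J\alpha$ is an integer, so $\vec\alpha(\tau_J)=\exp(2\pi ie_J\alpha(x))$. Hence $\vec\alpha(\tau_J)$ equals $\exp(2\pi i/m(O_J))$ on $O_J$, and $1$ on the rest of $\Delta_a$. This proves (2). Next,

(3) $\tilde G'_1(k)\neq\emptyset$.

Take $\sigma_Y=\sigma_{G'}$, so that $Y$ is a maximal torus of the quasi-split group $G'_1$. The class of the $G'_1$-torsor $\tilde G'_1$ is the image of $\nu_Y$. By \cite{K2}, Theorem 1.2 and Lemma 4.3, the map $H^1(k,Y)\to H^1(k,G'_1)$ is dual to $\pi_0(Z(\hat G'_1)^{\Gamma_k})\to\pi_0(\hat Y^{\Gamma_k})$. The Tate--Nakayama pairing of $\nu_Y$ with $\tau_J$ is, up to sign, $\nu_Y\cup\lambda_J$. So (3) follows from (1) and (2).

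An element $\delta\in\tilde G'_1(k)$ defines $ad_\delta\in G'_{1,AD}(k)$. By Lemma \ref{ellipticelements}, after multiplying $\delta$ by an element coming from $G'_{1,SC}(k)$, we may assume that $ad_\delta$ is regular elliptic. From now on let $Y$ be the connected centraliser of $\delta$ in $G'_1$. This maximal torus is anisotropic, because $Z(\hat G'_1)^{\Gamma_k}$ is finite. Conjugation identifies $Y\delta$ with $\tilde T'_1$, for an action $\sigma_Y\in W'\sigma_{G'}$. The rational points of $Y\delta$ are Zariski dense, and $W^\theta$ acts faithfully on the image of $T'_1$ in $T'$. We can therefore choose $\delta_1\in Y(k)\delta$ such that the corresponding point $t_1\in\tilde T'_1$ has an image in $\tilde T'$ with trivial stabiliser. It remains to show that

(4) the class in $\tilde G_1$ defined by $t_1$ has a rational point.

\noindent Indeed, the images of $\delta_1$ in $\tilde G'$ and of this point in $\tilde G$ then prove relevance.

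Let $\gamma_1\in\tilde G_1(\bar k)$ lie in this class, and choose a Borel pair preserved by $\gamma_1$ for which $\gamma_1$ has image $t_1$. The centraliser of $\gamma_1$ is $T_{sc}^\theta$. It is a torus, since $\theta$ permutes a basis of $X_*(T_{sc})$. The class is Galois stable, so there is a locally constant map $\sigma\mapsto g_\sigma\in G_{SC}(\bar k)$ with $g_\sigma\sigma(\gamma_1)g_\sigma^{-1}=\gamma_1$. Then $ad_{g_\sigma}\circ\sigma$ preserves $T_{sc}^\theta$ and its centraliser $T_{sc}$. It acts there through an element of $W^\theta\sigma_G$ fixing $t_1$, hence through $\sigma_Y$. With this action $T_{sc}^\theta$ is isogenous to $Y$. It is thus anisotropic, and $H^2(k,T^\theta_{sc})=0$ by Tate--Nakayama duality. So the $2$-cocycle $g_\sigma\sigma(g_{\sigma'})g_{\sigma\sigma'}^{-1}$ is a coboundary, and we may choose $\sigma\mapsto g_\sigma$ to be a cocycle. By Kneser's theorem $H^1(k,G_{SC})=1$, whence $g_\sigma=g^{-1}\sigma(g)$ for some $g$. The point $g\gamma_1g^{-1}$ is rational, which proves (4). $\square$

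{\bf Remark.} The criterion is a finite computation. Let $h\in G(k)$ and let $h_{sc}\in G_{SC}(\bar k)$ lift $h_{ad}$. The map $g(h\gamma)\mapsto gh_{sc}\gamma$ is an isomorphism from $G_{SC}(h\gamma)$ to $G_{SC}\gamma$ which commutes with $\sigma$ up to the central factor $h_{sc}^{-1}\sigma(h_{sc})$. So $\nu(\tilde G(k))$ is a single coset of the image of
$$G(k)\to G_{AD}(k)\to H^1(k,Z(G_{SC}))\to H^1(k,{\cal Z}(G_{SC})).$$

\section{Local data coming from a global datum}\label{global}

Let $k$ be a number field, with ring of adeles ${\mathbb A}$. The {\it type} of the datum ${\bf G}'_{c,x}$, over $k$ or over $k_v$, is the orbit $\Omega x\subset{\cal C}$. By Proposition \ref{transporters}(iii), it records the conjugacy class of $\tilde s$ modulo $\hat Z$. The localisations of a global datum all have the same type. Conversely, suppose that data over all the $k_v$ have a common type ${\cal O}$. Then ${\cal O}$ is stable under every $\Gamma_{k_v}$. It is stable under $\Gamma_k$, by Chebotarev's theorem and because a proper subgroup of a finite group misses some conjugacy class.

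Fix an $\Omega$-orbit ${\cal O}\subset{\cal C}$ stable under $\Gamma_k$, and a point $x\in{\cal O}$. Let $D$ be the stabiliser of $x$ in $\Zs$. It is the stabiliser of every point of ${\cal O}$, so it is stable under $\Gamma_k$. Define a cocycle $b:W_k\to\Zs/D$ by $b(w)w_Gx=x$.

The group $\Zs$ lies in the torus $\hat T_\sharp$ dual to $T_\sharp$. Write $X_*(\hat T_\sharp/D)$ as a quotient of a permutation $\Gamma_k$-lattice. This gives an induced torus $V$ over $k$ and a surjection $\hat V\to\hat T_\sharp/D$ whose kernel is a torus. By \ref{notation}(1), $b$ lifts to a cocycle $\tilde b:W_k\to\hat V$, which we fix. The fibre product
$$\hat U=\hat T_\sharp\times_{\hat T_\sharp/D}\hat V$$
is connected, hence is dual to a torus $U$ over $k$. The projection $\hat U\to\hat V$ is onto, with kernel $D$, and it is dual to a homomorphism $V\to U$.

We use Langlands' duality for tori \cite{L2}. It identifies $H^1(W_{k_v},\hat U)$ with the group of characters of $U(k_v)$, and maps $H^1(W_k,\hat U)$ onto the group of characters of $U({\mathbb A})/U(k)$. It is functorial and compatible with localisation. For the induced torus $V$ the global map is bijective, by Shapiro's lemma. Let $\psi$ be the character of $V({\mathbb A})/V(k)$ attached to $\tilde b$.

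A datum ${\bf G}'_v$ of type ${\cal O}$ over $k_v$ is equivalent to some ${\bf G}'_{c,x}$, where $c$ lifts $b$. Then $(c,\tilde b)$ is a cocycle of $W_{k_v}$ in $\hat U$. Let $\chi({\bf G}'_v)$ be the corresponding character of $U(k_v)$.

\begin{thm}
(i) The map ${\bf G}'_v\mapsto\chi({\bf G}'_v)$ is a bijection from the set of classes of data of type ${\cal O}$ over $k_v$ onto the set of characters of $U(k_v)$ whose pull-back to $V(k_v)$ is $\psi_v$.

(ii) For each place $v$, let ${\bf G}'_v$ be a datum of type ${\cal O}$ over $k_v$. There is a datum over $k$ whose localisations are equivalent to the ${\bf G}'_v$ if and only if the $\chi({\bf G}'_v)$ are almost all unramified and
$$\prod_v\chi({\bf G}'_v)(u)=1\quad\text{for all }u\in U(k).$$
\end{thm}

Proof. Let $K$ be $k$ or $k_v$. We claim that

(1) $c\mapsto(c,\tilde b)$ induces a bijection from the classes of data of type ${\cal O}$ over $K$ onto the fibre of $H^1(W_K,\hat U)\to H^1(W_K,\hat V)$ above the class of $\tilde b$.

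By Theorem \ref{classification}, these classes correspond to the cocycles $W_K\to\Zs$ lifting $b$, modulo coboundaries of elements of $D$. Any lift of $b$ to $\hat T_\sharp$ takes values in $\Zs$. So they also correspond to the cocycles $W_K\to\hat U$ lifting $\tilde b$, modulo the same coboundaries. Every class in the fibre contains such a cocycle, because $\hat U\to\hat V$ is onto. Suppose two of them differ by the coboundary of $t\in\hat U$. The image of $t$ lies in $\hat V^{\Gamma_K}$. This group is connected since $V$ is induced, so $\hat U^{\Gamma_K}$ maps onto it. We may therefore take $t\in D$. This proves (1), and (i) follows.

The condition in (ii) is necessary, by (1) for $K=k$. If it holds, $\prod_v\chi({\bf G}'_v)$ comes from a class in $H^1(W_k,\hat U)$. By (i), the image of this class in $H^1(W_k,\hat V)$ defines the character $\psi$, so it is the class of $\tilde b$. Then (1) provides the required datum. $\square$

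If each ${\bf G}'_v$ is a datum for ${\bf a}_v$, where ${\bf a}$ is a global class, the datum obtained is a datum for ${\bf a}$, since ${\bf a}$ is taken modulo $ker^1(W_k,\hat Z)$.

\section{Examples}\label{examples}

{\bf Example 1.} Let $G=GL(2n)$, $n\geq2$, with its usual outer automorphism. Then $\Zs=(\C^\times\times\mu_{2n})/\{(t,t^2)\}$ and $\partial([z,u])=uz^{-2}$. The kernel of $\partial$ has order $2$ and maps isomorphically onto $\Omega$. For ${\bf a}=1$, the cocycle $c$ is thus a character $\eta$ with $\eta^2=1$. The set $\Delta_a$ has $n+1$ elements, two of which are exchanged by $\Omega$. We find $n$ classes of elliptic data for each $\eta$. This is the familiar list $\hat G'=SO(2m)\times Sp(2n-2m)$, where $m\neq1$ if $\eta=1$ and $m\neq0$ otherwise.

\bigskip

{\bf Example 2.} By Theorem \ref{classification}, the datum $(\omega_\star,x)$ for $\hat G_{AD}$ comes from a datum for $\hat G$ if and only if the class of $\omega_\star$ lifts to $H^1(W_k,\Zs)$. If $\hat G=\hat G_{SC}/N$ is semi-simple, then $\Zs=\hat Z_{sc}/(1-\theta)(N)$.

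Take $\hat G=SL(4,\C)$, with trivial Galois action and $\theta\neq1$. Then $\rho$ is the projection $\Z/4\Z\to\Z/2\Z$. In characteristic zero, if $\omega_\star$ is the quadratic character attached to $d\in k^\times$, the obstruction to lifting is the quaternion algebra $(d,-1)$. This accounts for Example 1 of \cite{W}.

Liftability is not a local property. Let $k=\Q$ and let $L$ be the product of the fields $k_i=\Q(\sqrt{13})$, $\Q(\sqrt{17})$, $\Q(\sqrt{221})$. As is well known, every place of $\Q$ splits in one of them. Let $\hat G$ be the quotient of $SL(4,\C)^6$ by the diagonal $\mu_4$. Let $\Gamma_\Q$ permute the factors as it permutes $Hom(L,\bar\Q)$, and let $\theta$ be the outer automorphism of each factor. Then $\Omega=(\Z/2\Z)^6$, $H^1(\Gamma_\Q,\Omega)=L^\times/L^{\times2}$, and ${\mathfrak Z}$ is isomorphic to the quotient of $\Omega$ by the diagonal. By \ref{group}(1), the class of $d=(d_i)\in L^\times$ lifts if and only if $(d,-1)\in Br(L)$ comes from a quaternion algebra over $\Q$. The same holds over each $\Q_v$.

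The quaternion algebra over $k_i$ ramified exactly at the two real places is split by $k_i(\sqrt{-1})$. We can thus choose $d_i$ so that it is $(d_i,-1)$. Then $d$ lifts at every place. A global lift would give a quaternion algebra over $\Q$ ramified only at infinity, and there is none. So the data for $\hat G_{AD}$ with this $\omega_\star$, among which some are elliptic, lift to $\hat G$ everywhere locally but not globally.

\bigskip

{\bf Example 3.} Let $k$ be $p$-adic and $\tilde G(k)\neq\emptyset$. Suppose $\hat G_{AD}$ is simple and $\theta$ acts non-trivially on it. In types $A_n$, $D_{2n+1}$ and $E_6$, $\theta$ acts on $P/Q$ by $-1$. For triality, $1+\theta+\theta^2=0$ on $P/Q$. In all these cases $N_J=0$, so every elliptic datum is relevant, whatever the forms of $G$ and $\tilde G$. Only the involutions of type $D_{2n}$ can give a condition.

For $G=SL(2)$ and $\tilde G=\{g\in GL(2);\ \det g=d\}$, the class $\nu(\gamma)$ is that of $d$ in $k^\times/k^{\times2}$. Theorem \ref{relevance} says that the datum attached to a quadratic extension is relevant exactly when $d$ is a norm from it, in agreement with \cite{MW} I.1.7.

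Finally, let $k={\mathbb R}$ and let $\tilde G=G$ be compact of type $G_2$. Then $\Zs=1$. The elliptic datum whose group is the split form of $G_2$ is relevant. The one whose group is the split $PGL(3)$ is not, as that group has no compact maximal torus. So over ${\mathbb R}$ relevance does depend on the vertex.

\end{document}
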